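\documentclass[preprint]{elsarticle}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[unicode]{hyperref}

\def\R{\mathbb R}
\def\om{\omega}
\def\be{\beta}
\def\al{\alpha}
\def\ga{\gamma}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\es{\varnothing}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\hX{\hat X}
\def\hF{\hat\Phi}

\newtheorem{assertion}{Assertion}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\begin{frontmatter}

\title{Functions on arbitrary products of pseudocompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous function on the product of an arbitrary family of pseudocompact spaces has a canonical separately continuous extension to the product of their Stone--\v Cech compactifications: the only one that is also continuous for the product of the discrete topologies. We characterize all functions that have such an extension. We also show that pseudocompactness of the factors is necessary, and that it cannot be traded for boundedness of subsets.
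\end{abstract}

\end{frontmatter}

\section{Introduction}

Reznichenko \cite{rezn21} proved that a continuous function on a product $X_1\times\dots\times X_n$ of pseudocompact spaces has a separately continuous extension to $\be X_1\times\dots\times\be X_n$. The cases $n=2$ and $n=3$ had been settled in \cite{rezn94} and \cite{reznusp98}. Later he showed that a separately continuous function on such a product has an extension of this kind exactly when all its sections in two variables are quasicontinuous \cite[Theorem 4]{rezn22}. These results concern finitely many factors. Their model, Glicksberg's theorem \cite{gli1959}, holds for any number of factors, but requires the product itself to be pseudocompact. In this paper we obtain an extension theorem with no restriction on the number of factors and no assumption on the product.

Some care is needed in stating the problem. Suppose that infinitely many of the factors $X_\al$ are noncompact. The theorem of \cite{rezn21} extends a continuous function to the points of $\prod\be X_\al$ that have only finitely many coordinates outside the spaces $X_\al$. At all other points one may put an arbitrary constant, and the result is still separately continuous. So a meaningful theorem must link points that differ in infinitely many coordinates. Borrowing a term from statistical mechanics, we call a function $\ph$ on a product \emph{quasilocal} if for every point $x$ and every $\eps>0$ there is a finite set $S$ of indices such that $|\ph(y)-\ph(x)|<\eps$ whenever $y$ agrees with $x$ on $S$. Continuous functions are quasilocal, and so are all functions on finite products. The following theorem summarizes our positive results.

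\begin{theorem}\label{ti}
Let $\{X_\al:\al\in A\}$ be any family of pseudocompact spaces, $X=\prod_{\al\in A}X_\al$, $\hX=\prod_{\al\in A}\be X_\al$, and $\Phi:X\to\R$.
\begin{itemize}
\item[\rm(a)] If $\Phi$ is continuous, then it has exactly one separately continuous quasilocal extension $\hF:\hX\to\R$. This extension is continuous at every point of $X$ and has the same range as $\Phi$.
\item[\rm(b)] If $\Phi$ is continuous, $B\subset A$, and $\prod_{\al\in B}X_\al$ is pseudocompact, then $\hF$ is jointly continuous once the factors $\be X_\al$, $\al\notin B$, are made discrete.
\item[\rm(c)] In general, $\Phi$ has a separately continuous quasilocal extension to $\hX$ if and only if $\Phi$ is separately continuous, is quasilocal, and has the Baire property.
\end{itemize}
\end{theorem}
\begin{proof}
Parts (a) and (b) follow from Theorems \ref{t1} and \ref{t2}. Part (c) is contained in Theorem \ref{t1}.
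\end{proof}

For finite $A$, part (a) contains the main theorem of \cite{rezn21}, and for $B=A$ part (b) is Glicksberg's theorem. Both results are used in the proof, as is the two-variable criterion of \cite{rezn22}. The game in Assertion \ref{a5} is adapted from the functional version, due to Bareche and Bouziad \cite{bb}, of the game of Christensen \cite{chr} and Saint Raymond \cite{sr}; we play it in a topology finer than that of the product.

Theorem \ref{ti} is sharp in the following respects.
\begin{itemize}
\item[(a)] {\it Pseudocompactness of the subproduct is necessary in part {\rm(b)}.} Otherwise some continuous function of the variables in $B$ is unbounded. In particular, $\hF$ can be discontinuous even if all finite subproducts are pseudocompact, since $X$ may still fail to be so \cite{comfort,frolik}.
\item[(b)] {\it Neither the Baire property nor quasilocality can be dropped from the condition in part {\rm(c)}.} There are pseudocompact $X_1,X_2$ and a separately continuous $\Theta:X_1\times X_2\to\R$ with no separately continuous extension to $\be X_1\times\be X_2$; see \cite[Section 1]{rezn21}. Now let $X_n=[0,1]$ for $n\ge3$. Put $\Phi(x)=\Theta(x_1,x_2)$ if $x_n=0$ for all large $n$, and $\Phi(x)=0$ otherwise. Then $\Phi$ is separately continuous and vanishes off a meager set, but has no separately continuous extension.
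\item[(c)] {\it Apart from degenerate products, the factors must be pseudocompact, even if only bounded functions are to be extended.} This is Theorem \ref{t3}.
\item[(d)] {\it There is no version for bounded subsets of arbitrary spaces, even for two factors.} This is Theorem \ref{t4}.
\end{itemize}

\section{Notation and preliminaries}

A space always means a nonempty Tychonoff space, and $\om=\{0,1,\dots\}$. A subset of a space $Y$ is \emph{bounded} if every continuous function on $Y$ is bounded on it. We write $\mu Y$ for the Dieudonn\'e completion of $Y$. We use three standard properties of a pseudocompact space $Y$ \cite{eng}:
\begin{itemize}
\item every sequence of nonempty open sets has an accumulation point, that is, a point each neighborhood of which meets infinitely many terms;
\item every decreasing sequence of nonempty zero sets has nonempty intersection;
\item every nonempty $G_\delta$-subset of $\be Y$ meets $Y$.
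\end{itemize}

Let $X=\prod_{\al\in A}X_\al$ and $\hX=\prod_{\al\in A}\be X_\al$. For $B\subset A$, the corresponding subproducts are $X_B$ and $\hX_B$, and $x_B$ is the projection of a point $x$. If $p\in\hX_B$ and $y\in\hX$, then $(p,y)$ is the point that agrees with $p$ on $B$ and with $y$ elsewhere. Several disjoint blocks of coordinates are replaced in the same way, as in $(x_B,z_C,y)$. The function $p\mapsto\ph(p,y)$ on $X_B$, where $y\in X$, is the \emph{$B$-section of $\ph:X\to\R$ through $y$}. We identify the set of all subsets of $A$ with the Cantor cube $2^A$.

\begin{definition}
Let $\ph:X\to\R$ and $B\subset A$.
\begin{itemize}
\item $\ph$ is \emph{$B$-continuous} if it is continuous when the factors $X_\al$, $\al\notin B$, carry the discrete topology. Thus quasilocal means $\es$-continuous.
\item \cite{rezn21} $\ph$ is \emph{$2$-$\be$-extendable} if, whenever $|B|\le2$, each of its $B$-sections extends to a separately continuous function on $\hX_B$.
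\item $\ph$ is \emph{quasicontinuous} if for every $x\in X$ and $\eps>0$ each neighborhood of $x$ contains a nonempty open set on which $|\ph-\ph(x)|<\eps$.
\item $\ph$ has the \emph{Baire property} if the preimage of each open set differs from an open set by a meager set.
\end{itemize}
\end{definition}

Let $\cS(X)$ be the set of separately continuous quasilocal functions on $X$. It contains the continuous functions and is closed under the algebraic and lattice operations. If $\ph\in\cS(X)$, then the $B$-sections of $\ph$ belong to $\cS(X_B)$, and the functions $y\mapsto\ph(y_B,x)$ belong to $\cS(X)$. Let $\tau$ be the topology generated by $\cS(X)$. It is finer than the product topology, and the sets $\{\ph>0\}$, $\ph\in\cS(X)$, form a base for it. We use the letter $\tau$ for every product, including $\hX$. Topological terms without the prefix $\tau$ refer to the product topology.

If $\ph$ is quasilocal, then $\ph(x)=\lim_S\ph(x_S,a)$ for all $x$ and $a$, where $S$ runs over the finite subsets of $A$. So every nonempty $\tau$-open set contains a point that differs from a prescribed point $a$ in finitely many coordinates. Apply this to $\hX$ with $a\in X$, and then move the exceptional coordinates into the spaces $X_\al$ one at a time. We obtain:
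\begin{equation}\label{dense}
\text{every nonempty $\tau$-open subset of $\hX$ meets $X$.}
\end{equation}
In particular, a function on $X$ has at most one extension in $\cS(\hX)$.

We rely on the following known results.

\begin{proposition}[\cite{gli1959}]\label{p1}
If $X=\prod_{\al\in A}X_\al$ is pseudocompact, then $\be X=\hX$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1]{rezn22}, \cite[Proposition 2]{rezn21}}]\label{p2}
Let $X_1$ and $X_2$ be pseudocompact and let $\Phi:X_1\times X_2\to\R$ be separately continuous. If $\Phi$ is quasicontinuous or $X_1$ is compact, then $\Phi$ has a separately continuous extension to $\be X_1\times\be X_2$.
\end{proposition}

\begin{proposition}[{\cite[Theorems 2 and 4]{rezn21}}]\label{p3}
On a finite product $X$ of pseudocompact spaces, every $2$-$\be$-extendable function, and in particular every continuous function, has a separately continuous extension to $\hX$.
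\end{proposition}

\section{Auxiliary results}

In this section all the spaces $X_\al$ are pseudocompact, and a point $a\in X$ is fixed.

In Assertions \ref{a1}--\ref{a4}, $\Phi:X\to\R$ is a quasilocal $2$-$\be$-extendable function. Put
\[
\sigma=\{z\in\hX: z_\al\in X_\al\text{ for all but finitely many }\al\}.
\]
By Proposition \ref{p3}, every section of $\Phi$ in finitely many variables has a separately continuous extension. These extensions are unique, hence compatible. Together they define an extension $\Psi:\sigma\to\R$ of $\Phi$ such that $s\mapsto\Psi(s,z)$ is continuous on $\be X_\ga$ for all $\ga\in A$ and $z\in\sigma$.

\begin{assertion}\label{a1}
For every $u\in\sigma$, the function $D\mapsto\Psi(u_D,a)$ is continuous on $2^A$.
\end{assertion}
\begin{proof}
Take a finite $S\subset A$ such that $u_\al\in X_\al$ for $\al\notin S$, and put
\[
\Theta(p,D)=\Phi(p,u_D,a)\qquad(p\in X_S,\ D\in2^{A\setminus S}).
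\]
Since $\Phi$ is quasilocal, $\Theta$ is continuous in $D$. Regard the compact space $2^{A\setminus S}$ as a single factor. Then $\Theta$ is $2$-$\be$-extendable: for the sections involving $D$ this follows from Proposition \ref{p2}, and for the others from the hypothesis on $\Phi$. By Proposition \ref{p3}, $\Theta$ has a separately continuous extension to $\hX_S\times2^{A\setminus S}$. By uniqueness, applied for each fixed $D$, this extension is $\Psi(p,u_D,a)$. So $\Psi(p,u_D,a)$ is continuous in $D\in2^{A\setminus S}$ for every $p\in\hX_S$. The assertion follows, because $D\cap S$ is a locally constant function of $D\in 2^A$.
\end{proof}

\begin{assertion}\label{a2}
Let $z\in\hX$, and let $C\subset A$ and $P\subset\sigma$ be countable. Then there is $x\in X$ such that $\Psi(x_S,u)=\Psi(z_S,u)$ for all $u\in P$ and all finite $S\subset C$.
\end{assertion}
\begin{proof}
Enumerate $C$ without repetitions as $\al_0,\al_1,\dots$, and suppose that $x_{\al_i}$ has been chosen for $i<n$. Let $P_n\subset\sigma$ consist of the points obtained from points of $P$ by replacing finitely many coordinates, each either by $z_\al$ with $\al\in C$ or by $x_{\al_i}$ with $i<n$. The set $P_n$ is countable, so
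\[
\{s\in\be X_{\al_n}:\Psi(s,v)=\Psi(z_{\al_n},v)\text{ for all }v\in P_n\}
\]
is a nonempty $G_\delta$-set. Choose $x_{\al_n}\in X_{\al_n}$ in it. Outside $C$ put $x_\al=a_\al$.

Now pass from $(x_S,u)$ to $(z_S,u)$ by replacing $x_{\al_n}$ with $z_{\al_n}$ for $\al_n\in S$, in decreasing order of $n$. No step changes the value of $\Psi$.
\end{proof}

\begin{assertion}\label{a3}
Suppose that $B\subset A$, $X_B$ is pseudocompact, and $\Phi$ is $B$-continuous; the case $B=\es$ is included. For every $z\in\hX$ and $\eps>0$ there is a finite $S\subset A\setminus B$ such that
\begin{equation}\label{cauchy}
|\Psi(u)-\Psi(v)|\le\eps\quad\text{whenever } u,v\in\sigma,\ u_B=v_B,\ u_S=v_S=z_S.
\end{equation}
\end{assertion}
\begin{proof}
Suppose that no such $S$ exists. We construct finite sets $\es=S_0\subset S_1\subset\dots\subset A\setminus B$ and points $u^n,v^n\in\sigma$ such that
\begin{itemize}
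\item[(i)] $|\Psi(u^n)-\Psi(v^n)|>\eps$, $u^n_B=v^n_B$, and $u^n_{S_n}=v^n_{S_n}=z_{S_n}$;
\item[(ii)] $u^n_\al,v^n_\al\in X_\al$ for $\al\notin S_n$;
\item[(iii)] $u^n_\al=v^n_\al=a_\al$ for $\al\notin B\cup S_{n+1}$.
\end{itemize}
Given $S_n$, take $u,v$ satisfying (i). Only finitely many coordinates violate (ii). By separate continuity we can move them into the spaces $X_\al$ one at a time while preserving (i); a coordinate in $B$ is moved in both points simultaneously. By Assertion \ref{a1}, there is a finite $S_{n+1}$ with $S_n\subset S_{n+1}\subset A\setminus B$ such that $u^n=(u_{B\cup S_{n+1}},a)$ and $v^n=(v_{B\cup S_{n+1}},a)$ still satisfy (i).

Let $C=\bigcup_nS_n$, and let $x$ be given by Assertion \ref{a2} for $P=\{u^n,v^n:n\in\om\}$. The points $(x_{S_n},u^n)$ and $(x_{S_n},v^n)$ lie in $X$, and $\Phi$ takes the values $\Psi(u^n)$ and $\Psi(v^n)$ at them. Hence the open sets
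\[
U_n=\{t\in X_B:|\Phi(t,x_{S_n},u^n)-\Phi(t,x_{S_n},v^n)|>\eps\}
\]
are nonempty. Let $t^*\in X_B$ be an accumulation point of $(U_n)$, and put $w=(t^*,x_C,a)\in X$. By $B$-continuity, there are a neighborhood $U$ of $t^*$ and a finite $T\subset A\setminus B$ such that $|\Phi(y)-\Phi(w)|<\eps/2$ whenever $y_B\in U$ and $y_T=w_T$. Choose $n$ such that $T\cap C\subset S_n$ and $U\cap U_n\neq\es$, and take $t\in U\cap U_n$. By (iii), both $(t,x_{S_n},u^n)$ and $(t,x_{S_n},v^n)$ agree with $w$ on $T$. This contradicts $t\in U_n$.
\end{proof}

\begin{assertion}\label{a4}
The function $\Psi$ extends to a function $\hF\in\cS(\hX)$.
\end{assertion}
\begin{proof}
Let $z\in\hX$. By Assertion \ref{a3} with $B=\es$, the sets $\{\Psi(u):u\in\sigma,\ u_S=z_S\}$, for finite $S\subset A$, form a Cauchy filter base in $\R$. Let $\hF(z)$ be its limit. Clearly $\hF=\Psi$ on $\sigma$. If $S$ satisfies \eqref{cauchy} with $B=\es$ and $y_S=z_S$, then $|\hF(y)-\hF(z)|\le\eps$. So $\hF$ is quasilocal.

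To prove separate continuity, fix $z\in\hX$ and $\ga\in A$. For $s\in\be X_\ga$ and $D\subset A\setminus\{\ga\}$ put
\[
h(s)=\hF(s,z),\qquad h_D(s)=\hF(s,z_D,a).
\]
The function $h_D$ is continuous when $D$ is finite. Suppose that $h$ is discontinuous at $s_0$. Then, for some $\eps>0$, the point $s_0$ is in the closure of $\{s:|h(s)-h(s_0)|>\eps\}$. Choose alternately finite sets $S_0\subset S_1\subset\dots\subset A\setminus\{\ga\}$ and points $s_1,s_2,\dots$ so that
\begin{itemize}
\item[(i)] $|h_D(s_i)-h(s_i)|<2^{-n}$ for all $i\le n$ and $D\supset S_n$;
\item[(ii)] $|h(s_{n+1})-h(s_0)|>\eps$, and $|h_{S_i}(s_{n+1})-h_{S_i}(s_0)|<2^{-n}$ for all $i\le n$.
\end{itemize}
Condition (i) can be met because $\hF$ is quasilocal. Put $C=\bigcup_nS_n$. Then $h_{S_n}\to h_C$ pointwise, and $h_C(s_i)=h(s_i)$ for all $i$. Let $s^*\in\be X_\ga$ be a cluster point of $(s_n)$. By (ii), $h_{S_i}(s^*)=h_{S_i}(s_0)$ for every $i$. Therefore $h_C(s^*)=h_C(s_0)$.

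Let $Q=\{s^*,s_0,s_1,\dots\}$. Assertion \ref{a2}, applied to $P=\{(s,a):s\in Q\}$, gives $x\in X$ such that $\Psi(s,x_{S_n},a)=h_{S_n}(s)$ for all $s\in Q$ and $n\in\om$. Letting $n\to\infty$ and using the quasilocality of $\hF$, we get $\Psi(s,x_C,a)=h_C(s)$ for $s\in Q$. The left-hand side is continuous in $s$, so $h_C$ is continuous on $Q$. By (ii), $|h_C(s^*)-h_C(s_0)|\ge\eps$, a contradiction.
\end{proof}

The remaining assertions are needed for the criterion in terms of the Baire property. Consider the following game on $X$. At move $n\in\om$, Player I chooses a nonempty $\tau$-open set $O_n$, contained in $O'_{n-1}$ if $n>0$. Player II answers with a nonempty $\tau$-open set $O_n'\subset O_n$ and a finite set $H_n\subset O_0$. Player II wins if every $\ph\in\cS(X)$ that is nonnegative on $\bigcup_nH_n$ is nonnegative at some point of $\bigcap_nO_n$. In that case $\bigcap_nO_n\neq\es$.

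\begin{assertion}\label{a5}
Player II has a winning strategy. In particular, $(X,\tau)$ is a Baire space.
\end{assertion}
\begin{proof}
At move $n$, Player II picks a finite set $S_n\subset A$, containing the earlier ones, and a point $x^n\in O_n$ that agrees with $a$ off $S_n$. He orders $S_n$ linearly so that $S_{n-1}$ is an initial segment. He also picks $\theta_n\in\cS(X)$ with $\theta_n(x^n)>0$ and $\{\theta_n\ge0\}\subset O_n$. Let $R_n$ be the finite set consisting of the identity map of $X$ and the maps $y\mapsto(y_B,x^n)$, where $B$ is an initial segment of $S_n$. For $\psi\in\cS(X)$ put
\[
T_n\psi=\min_{r\in R_n}\psi\circ r\in\cS(X).
\]
The operator $T_n$ is monotone, $T_n\psi\le\psi$, and $T_n\psi(x^n)=\psi(x^n)$. Define $\psi_0=\theta_0$ and $\psi_n=\min(\theta_n,T_{n-1}\psi_{n-1})$ for $n>0$. Player II plays
\[
O_n'=\{T_n\psi_n>0\},\qquad H_n=\{r_0r_1\cdots r_{n-1}(x^n):r_i\in R_i\}.
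\]
Since $x^n\in O'_{n-1}$ for $n>0$, we have $\psi_n(x^n)>0$ for all $n$. So $x^n\in O'_n\subset O_n$. For every $\ph\in\cS(X)$,
\[
(T_{n-1}\cdots T_0\ph)(x^n)=\min\nolimits_{H_n}\ph .
\]
As $\psi_n\le T_{n-1}\cdots T_0\theta_0$, it follows that $H_n\subset O_0$. Thus the move is legal.

Let $\ph\in\cS(X)$ be nonnegative on $\bigcup_nH_n$, and put $\chi_n=\min(\psi_n,T_{n-1}\cdots T_0\ph)$. Then
\[
\chi_n(x^n)\ge0,\qquad \chi_{n+1}\le T_n\chi_n\le\chi_n.
\]
List $C=\bigcup_nS_n$ in increasing order as $\al_0,\al_1,\dots$, and put $B_k=\{\al_i:i<k\}$. We choose $x_{\al_k}\in X_{\al_k}$ by recursion so that
\begin{equation}\label{fusion}
\chi_n(x_{B_k},x^n)\ge0\quad\text{whenever }B_k\subset S_n.
\end{equation}
This holds for $k=0$. Suppose that it holds for $k$. For each $n$ with $\al_k\in S_n$, the zero set
\[
Z_n=\{s\in X_{\al_k}:\chi_n(x_{B_k},s,x^n)\ge0\}
\]
contains $x^n_{\al_k}$. Since $B_{k+1}$ is an initial segment of $S_n$ and $\chi_{n+1}\le T_n\chi_n$, we have $Z_{n+1}\subset Z_n$. Any point $x_{\al_k}\in\bigcap_nZ_n$ gives \eqref{fusion} for $k+1$.

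Put $x_\al=a_\al$ for $\al\notin C$. For $m\ge n$, \eqref{fusion} yields $\chi_n(x_{S_m},a)\ge\chi_m(x_{S_m},x^m)\ge0$. By quasilocality, $\chi_n(x)\ge0$ for every $n$. Hence $x\in\bigcap_nO_n$ and $\ph(x)\ge0$.
\end{proof}

In all the plays below, Player II follows a winning strategy, and we describe the moves of Player I.

\begin{assertion}\label{a6}
Every nonempty $\tau$-open set $O\subset X$ contains a set $Q\times X_{A\setminus S}$, where $S$ is finite and $Q$ is a nonempty $\tau$-open subset of $X_S$.
\end{assertion}
\begin{proof}
Suppose not. Take $\ph\in\cS(X)$ such that $\{\ph>0\}\subset O$ and $O_0=\{\ph>2\}$ is nonempty. Player I starts with $O_0$ and constructs, along the way, pairwise disjoint finite sets $E_n\subset A$ and points $c^n\in X$.

Given $O_n'$, put $S=\bigcup_{i<n}E_i$ and take $y\in O'_n$. The set $Q=\{p\in X_S:(p,y)\in O'_n\}$ is nonempty and $\tau$-open. So there is $c^n\in X$ with $c^n_S\in Q$ and $\ph(c^n)\le0$. By quasilocality, $\ph(c^n_{S\cup E_n},y)<1$ for some finite $E_n\subset A\setminus S$. Player I plays
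\[
O_{n+1}=\{x\in O'_n:\ph(c^n_{E_n},x)<1\},
\]
which contains $(c^n_S,y)$.

Take $x\in\bigcap_nO_n$. Then $\ph(x)>2$, while $\ph(c^n_{E_n},x)<1$ for all $n$. Since the sets $E_n$ are disjoint, this contradicts quasilocality at $x$.
\end{proof}

\begin{assertion}\label{a7}
Let $O\subset X$ be a nonempty $\tau$-open set. Then $O$ is somewhere dense, and in fact nonmeager, in $X$. If all the factors are compact, then $O$ has nonempty interior.
\end{assertion}
\begin{proof}
We first prove that $O$ is somewhere dense (in the compact case, that it has nonempty interior). By Assertion \ref{a6} we may assume that $A$ is finite. We use induction on $|A|$; the case $|A|\le1$ is trivial. Write $X=X_\ga\times Y$, and take $\ph\in\cS(X)$ and $(t,y_0)\in X$ such that $\{\ph>0\}\subset O$ and $\ph(t,y_0)>2$. Suppose that the claim fails for $O$.

The game is played on $Y$, starting with $O_0=\{y:\ph(t,y)>2\}$. After move $n$, the set
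\[
V_n=\{s\in X_\ga:\ph(s,h)>2\text{ for all }h\in H_0\cup\dots\cup H_n\}
\]
is an open neighborhood of $t$. In the general case, $O_n'$ is dense in some nonempty open $W\subset Y$ by the inductive hypothesis. Take a nonempty open set $V_n'\times W'\subset V_n\times W$ disjoint from $O$, and put $O_{n+1}=O'_n\cap W'$. In the compact case, $V_n\times O'_n$ has nonempty interior, so it contains a point $(s_n,y_n')\notin O$. Put $V'_n=\{s_n\}$ and $O_{n+1}=\{y\in O'_n:\ph(s_n,y)<1\}$.

In both cases $\ph<1$ on $V_n'\times O_{n+1}$, and the sequence $(V_n')$ has an accumulation point $t^*$. Then $\ph(t^*,\cdot)\ge2$ on $\bigcup_nH_n$, while $\ph(t^*,\cdot)\le1$ on $\bigcap_nO_n$. This is impossible, because Player II wins.

Now let $A$ be arbitrary. By what we have proved, closed nowhere dense subsets of $X$ are $\tau$-nowhere dense. Since $(X,\tau)$ is a Baire space, $O$ is nonmeager in $X$.
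\end{proof}

\begin{assertion}\label{a8}
For $\ph\in\cS(X)$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\ph$ is quasicontinuous;
\item[\rm(b)] for each $\eps>0$, every nonempty open set has a nonempty open subset on which the oscillation of $\ph$ is at most $\eps$;
\item[\rm(c)] the points of continuity of $\ph$ form a dense $G_\delta$-set;
\item[\rm(d)] $\ph$ has the Baire property.
\end{itemize}
\end{assertion}
\begin{proof}
By Assertion \ref{a7}, $X$ is a Baire space, so (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are standard. Assume (d). Let $U$ be an open neighborhood of $x$, and let $\eps>0$. The set $E=\{y\in U:|\ph(y)-\ph(x)|<\eps\}$ has the Baire property and is nonmeager by Assertion \ref{a7}. So $V\setminus E$ is meager for some nonempty open $V\subset U$. The set $\{y\in V:|\ph(y)-\ph(x)|>\eps\}$ is $\tau$-open and meager, hence empty. This proves (a).
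\end{proof}

\begin{assertion}\label{a9}
If $\ph\in\cS(X)$ is quasicontinuous, then so is every section of $\ph$.
\end{assertion}
\begin{proof}
\emph{Step 1: one coordinate is fixed.} Let $X=X_\ga\times Y$ and $t\in X_\ga$. Suppose that $\ph(t,\cdot)$ is not quasicontinuous. By Assertion \ref{a8}, there are $\eps>0$ and a nonempty open $O_0\subset Y$ such that $\ph(t,\cdot)$ has oscillation greater than $4\eps$ on every nonempty open subset of $O_0$. Player I starts the game on $Y$ with $O_0$. After move $n$, put
\[
V_n=\{s\in X_\ga:|\ph(s,h)-\ph(t,h)|<2^{-n}\text{ for all }h\in H_0\cup\dots\cup H_n\}.
\]
By Assertion \ref{a7}, $O'_n$ is dense in some nonempty open $W\subset O_0$. By quasicontinuity, there are a number $c_n$ and a nonempty open set $V_n^1\times W^1\subset V_n\times W$ on which $|\ph-c_n|<\eps$. Some $y\in W^1$ satisfies $|\ph(t,y)-c_n|>2\eps$. By quasicontinuity at $(t,y)$, there is a nonempty open set $V^2_n\times W^2\subset V_n\times W^1$ on which $|\ph-c_n|>2\eps$. Player I plays $O_{n+1}=O'_n\cap W^2$.

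The set $G=\bigcap_nO_n$ is nonempty. For $y\in G$ the function $\ph(\cdot,y)$ is bounded, so the sequence $(c_n)$ is bounded. Choose an infinite $N\subset\om$ along which $c_n$ converges to some $c$. For $i=1,2$, let $t_i$ be an accumulation point of $(V^i_n)_{n\in N}$. On $\bigcup_nH_n$ we have $\ph(t_1,\cdot)=\ph(t,\cdot)=\ph(t_2,\cdot)$. On $G$ we have $|\ph(t_1,\cdot)-c|\le\eps$ and $|\ph(t_2,\cdot)-c|\ge2\eps$. Thus the function $-|\ph(t_1,\cdot)-\ph(t_2,\cdot)|\in\cS(Y)$ shows that Player II has lost, a contradiction.

\emph{Step 2: the general case.} Let $\psi$ be the $B$-section of $\ph$ through $w\in X$, and let $\delta>0$. We construct disjoint families $\cU_n$ of nonempty open subsets of $X_B$, each with dense union, and assign a finite set $S(U)\subset A\setminus B$ to each $U\in\cU_n$. Start with $\cU_0=\{X_B\}$ and $S(X_B)=\es$.

Let $U\in\cU_n$. By repeated use of Step 1, the $(A\setminus S(U))$-section of $\ph$ through $w$ is quasicontinuous. Basic open sets restrict only finitely many coordinates. Therefore every nonempty open subset of $U$ contains a nonempty open set $U'$ with the following property. There are a finite set $S(U')$ with $S(U)\subset S(U')\subset A\setminus B$, a point $b(U')\in X$ that agrees with $w$ off $S(U')\setminus S(U)$, and a number $c(U')$ such that
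\[
|\ph(p,b(U'))-c(U')|<\delta\quad\text{for all }p\in U'.
\]
Take a maximal disjoint family of such sets $U'$ inside each $U\in\cU_n$, and let $\cU_{n+1}$ be the union of these families.

Each point $p$ of the dense $G_\delta$-set $G_\delta'=\bigcap_n\bigcup\cU_n$ lies in a unique chain $U_0\supset U_1\supset\cdots$ with $U_n\in\cU_n$. The points $b(U_n)$, $n\ge1$, differ from $w$ on pairwise disjoint sets of coordinates, so $\ph(p,b(U_n))\to\psi(p)$. For each $n\ge1$, the function $p\mapsto c(U_n)$ is locally constant on $G_\delta'$. The upper limit of these functions is a Borel function on $G'_\delta$ that differs from $\psi$ by at most $\delta$. Consequently, $\psi$ is Borel on the dense $G_\delta$-set $\bigcap_{k\ge1}G'_{1/k}$. So $\psi$ has the Baire property, and Assertion \ref{a8} applies.
\end{proof}

\section{Main results}

\begin{theorem}\label{t1}
Let $X=\prod_{\al\in A}X_\al$ be a product of pseudocompact spaces. For $\Phi:X\to\R$ the following conditions are equivalent:
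\begin{itemize}
\item[\rm(a)] $\Phi$ extends to a separately continuous quasilocal function $\hF:\hX\to\R$;
\item[\rm(b)] $\Phi$ is quasilocal and $2$-$\be$-extendable;
\item[\rm(c)] $\Phi\in\cS(X)$ and $\Phi$ is quasicontinuous;
\item[\rm(d)] $\Phi\in\cS(X)$ and the points of continuity of $\Phi$ are dense in $X$;
\item[\rm(e)] $\Phi\in\cS(X)$ and $\Phi$ has the Baire property.
\end{itemize}
The extension $\hF$ is unique and quasicontinuous. It is continuous at every point of continuity of $\Phi$, and $\hF(\hX)=\Phi(X)$.
\end{theorem}
\begin{proof}
Assertion \ref{a4} gives (b)$\Rightarrow$(a), and Assertion \ref{a8} shows that (c), (d) and (e) are equivalent. The implication (c)$\Rightarrow$(b) follows from Assertion \ref{a9} and Proposition \ref{p2}.

Assume (a). If $U\subset\hX$ and $J\subset\R$ are open, then $U\cap\hF^{-1}(J)$ is $\tau$-open. By the compact case of Assertion \ref{a7}, this set is empty or has nonempty interior. So $\hF$ is quasicontinuous, and hence so is its restriction to the dense set $X$. This proves (c).

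Uniqueness follows from \eqref{dense}. Let $U\subset\hX$ be open, and suppose that $\Phi(U\cap X)$ lies in a closed interval $J$. Then the $\tau$-open set $U\setminus\hF^{-1}(J)$ misses $X$, so it is empty. Hence $\hF$ is continuous at each point where $\Phi$ is continuous. Finally, if $r\notin\Phi(X)$, then $1/(\Phi-r)$ satisfies (e) and has an extension $\Theta\in\cS(\hX)$. By uniqueness $(\hF-r)\Theta=1$, so $r\notin\hF(\hX)$.
\end{proof}

Quasilocality gives an explicit formula for the extension. Fix any $a\in X$. For finite $S\subset A$, let $\hF_S:\hX_S\to\R$ be the separately continuous extension of the $S$-section of $\Phi$ through $a$. Then
\[
\hF(z)=\lim_S\hF_S(z_S)\qquad(z\in\hX).
\]
In particular, this limit always exists and does not depend on $a$.

\begin{theorem}\label{t2}
Let $X=\prod_{\al\in A}X_\al$ be a product of pseudocompact spaces and let $\Phi:X\to\R$ be continuous. Then $\Phi$ has a unique separately continuous quasilocal extension $\hF:\hX\to\R$. This extension is $B$-continuous for every $B\subset A$ such that $X_B$ is pseudocompact.
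\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{t1}. Suppose that $X_B$ is pseudocompact, and let $z\in\hX$, $a\in X$ and $\eps>0$. Take a finite $S\subset A\setminus B$ satisfying \eqref{cauchy}. Since $\hF(u)=\lim_T\Psi(u_T,a)$ for all $u\in\hX$, we have
\begin{equation}\label{unif}
|\hF(u)-\hF(v)|\le\eps\quad\text{whenever }u,v\in\hX,\ u_B=v_B,\ u_S=v_S=z_S.
\end{equation}
Regard the $(B\cup S)$-section of $\Phi$ through $a$ as a continuous function on the finite product $X_B\times\prod_{\al\in S}X_\al$. By Propositions \ref{p1} and \ref{p3}, it has an extension to $\hX_B\times\hX_S$ that is continuous in the variable from $\hX_B$ and in each of the remaining variables. This extension belongs to $\cS(\hX_{B\cup S})$, so it is the corresponding section of $\hF$. Hence $\theta(t)=\hF(t,z_S,a)$ is continuous on $\hX_B$. If $y\in\hX$ and $y_S=z_S$, then \eqref{unif} gives
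\[
|\hF(y)-\hF(z)|\le2\eps+|\theta(y_B)-\theta(z_B)|.
\]
Thus $\hF$ is $B$-continuous at $z$.
\end{proof}

The result carries over to maps, in the form known for finite products from \cite[Theorem 5]{rezn22}. A map is called quasilocal if it is continuous for the product of the discrete topologies.

\begin{cor}\label{c1}
Every continuous map $\Phi$ from a product $X$ of pseudocompact spaces to a space $Z$ has a unique separately continuous quasilocal extension $\hF:\hX\to\mu Z$.
\end{cor}
\begin{proof}
Embed $\be Z$ in a Tychonoff cube and apply Theorem \ref{t2} to each coordinate of $\Phi$. By \eqref{dense}, the resulting extension $\hF$ takes values in $\be Z$ and is unique. Suppose that $p=\hF(z)\notin\mu Z$. Then there is a continuous map from $Z$ to a metric space $M$ whose Stone--\v Cech extension sends $p$ into $\be M\setminus M$. Since $M$ is paracompact, we obtain a locally finite partition of unity $(\ph_i)_{i\in I}$ on $Z$ such that the extension of each $\ph_i$ to $\be Z$ vanishes at $p$.

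The function $\Theta(x,D)=\sum_{i\in D}\ph_i(\Phi(x))$ is continuous on $X\times2^I$. Apply Theorem \ref{t2} to it, with $2^I$ as an additional factor. Then $\hat\Theta(z,\cdot)$ is continuous on $2^I$. By uniqueness, it equals $0$ at every finite set and $1$ at $I$. This is impossible, since the finite sets are dense in $2^I$.
\end{proof}

The next theorem is a converse to Theorem \ref{t2}, under the nondegeneracy condition used by Glicksberg.

\begin{theorem}\label{t3}
Let $X=\prod_{\al\in A}X_\al$, where $X_{A\setminus\{\ga\}}$ is infinite for each $\ga\in A$. Every bounded continuous function on $X$ has an extension in $\cS(\hX)$ if and only if all the spaces $X_\al$ are pseudocompact.
\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{t2}. Suppose that $X_\ga$ is not pseudocompact. Take continuous functions $f_n:X_\ga\to[0,1]$ whose supports form a discrete family, and points $s_n$ with $f_n(s_n)=1$. Put $Y=X_{A\setminus\{\ga\}}$. If some factor $X_\al$ of $Y$ is infinite, let $L$ be the product of $\be X_\al$ and a point of $X_{A\setminus\{\ga,\al\}}$. Otherwise let $L=Y$. In both cases $L$ is compact, $L\cap Y$ is infinite, and every member of $\cS(\hX)$ is separately continuous as a function of two variables on $\be X_\ga\times L$.

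Choose an infinite discrete subspace $\{y_m:m\in\om\}$ of $L\cap Y$. Take continuous functions $g_n:Y\to[0,1]$ with $g_n(y_m)=1$ for $m\le n$ and $g_n(y_m)=0$ for $m>n$. The function $\Phi(s,y)=\sum_nf_n(s)g_n(y)$ is bounded and continuous. Let $s^*\in\be X_\ga$ and $y^*\in L$ be cluster points of $(s_n)$ and $(y_m)$. An extension $\hF\in\cS(\hX)$ would satisfy $\hF(s^*,y_m)=1$ and $\hF(s_n,y^*)=0$ for all $m$ and $n$. Then $\hF(s^*,y^*)$ would equal both $1$ and $0$.
\end{proof}

A bounded subset of any space $Y$ has compact closure in $\mu Y$. One might therefore hope to remove pseudocompactness altogether, by extending the restriction of a continuous function from a product of bounded sets to the product of their closures. This fails.

\begin{theorem}\label{t4}
There are spaces $Y_0,Y_1$, countable bounded sets $N_k\subset Y_k$, and a continuous function $\Phi:Y_0\times Y_1\to\{0,1\}$ whose restriction to $N_0\times N_1$ has no separately continuous extension to $\overline{N_0}^{\be Y_0}\times\overline{N_1}^{\be Y_1}$.
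\end{theorem}
\begin{proof}
Let $N_0$ and $N_1$ be the sets of even and odd elements of $\om$. For $k=0,1$, let $I_k$ be the set of all triples $i=(M_i,p_i,\xi_i)$, where $M_i\subset N_k$ is infinite, $p_i$ is a free ultrafilter on $\om$ containing $M_i$, and $\xi_i<\om_1$. For $m>\min M_i$, let $\ell_i(m)$ be the largest element of $M_i$ less than $m$. The map $\ell_i$ is finite-to-one.

Let $i\in I_k$ and $j\in I_{1-k}$. The equalities of ultrafilters $\ell_i(p_j)=p_i$ and $\ell_j(p_i)=p_j$ cannot both hold. Indeed, $\ell_j\ell_i(m)<m$ for all large $m$, whereas a map that fixes an ultrafilter is the identity on one of its members \cite[Theorem 9.2]{cn}. Write $i\prec j$ if $\ell_i(p_j)=p_i$. If neither equality holds, write $i\prec j$ when $\xi_i>\xi_j$, or when $\xi_i=\xi_j$ and $k=0$. Then exactly one of $i\prec j$ and $j\prec i$ holds, and we have:
\begin{itemize}
\item[(i)] if $i\prec j$, then $\ell_j(p_i)\ne p_j$;
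\item[(ii)] if $M\subset N_k$ is infinite and $J\subset I_{1-k}$ is countable, then some $i\in I_k$ satisfies $M_i=M$ and $i\prec j$ for all $j\in J$.
\end{itemize}
To see (ii), note that for each $j$ every infinite subset of $\om$ has an infinite subset whose image under $\ell_j$ is not in $p_j$. Shrinking $M$ successively for all $j\in J$, we find a free ultrafilter $p\ni M$ with $\ell_j(p)\neq p_j$ for all $j\in J$. Take $i=(M,p,\xi)$ with $\xi>\xi_j$ for all $j\in J$.

\emph{The spaces.} Put
\[
Y_k=N_k\cup\{(i,n):i\in I_k,\ n\in M_i\cup\{\infty\}\}.
\]
The points $(i,n)$ with $n\in M_i$ are isolated. The basic neighborhoods of $(i,\infty)$ are the sets $\{i\}\times(P\cup\{\infty\})$ with $P\subset M_i$ and $P\in p_i$. The basic neighborhoods of $n\in N_k$ are the sets
\[
U(n,r,J)=\{n\}\cup\{(i,n)\in Y_k: M_i\cap(n,r]=\es,\ i\prec j\text{ for all }j\in J\},
\]
where $r\in\om$ and $J\subset I_{1-k}$ is finite. All these sets are clopen, and they separate points. So $Y_k$ is Tychonoff.

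The set $N_k$ is bounded in $Y_k$. Suppose that a continuous function $\ph\ge0$ is unbounded on $N_k$. Choose neighborhoods $U(n,r_n,J_n)$ on which $\ph>\ph(n)-1$. Choose an infinite $M\subset N_k$ such that $\ph(n)\to\infty$ along $M$ and $M\cap(n,r_n]=\es$ for $n\in M$. Let $i$ be given by (ii) for $M$ and $\bigcup_nJ_n$. Then $(i,n)\in U(n,r_n,J_n)$ for all $n\in M$. So $\ph$ is unbounded on every neighborhood of $(i,\infty)$, a contradiction.

\emph{The function.} Define the height of a point by $\nu(n)=\nu(i,n)=n$. For $u\in Y_k$ and $v\in Y_{1-k}$, write $u\lhd v$ if $\nu(u)<\nu(v)<\infty$ and either $u\in N_k$, or $u=(i,n)$ and $n=\ell_i(\nu(v))$. Write $u\sqsubset v$ if $u\lhd v$. If neither $u\lhd v$ nor $v\lhd u$, write $u\sqsubset v$ when $v=(j,m)$ and either $u\in N_k$, or $u=(i,n)$ with $i\prec j$. Exactly one of $u\sqsubset v$ and $v\sqsubset u$ holds. For $(u,v)\in Y_0\times Y_1$, put $\Phi(u,v)=1$ if $u\sqsubset v$, and $\Phi(u,v)=0$ otherwise.

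We check that the relation $\sqsubset$ is constant near each pair $(u,v)$. Up to interchanging $u$ and $v$, there are three cases. Below, $(u',v')$ ranges over the product of the chosen neighborhoods.
\begin{itemize}
\item Both heights are finite. If $u$ is isolated, take the neighborhood $\{u\}$. If $u=n$, take $U(n,\nu(v),J)$, where $J=\{j\}$ if $v=(j,m)$ and $J=\es$ otherwise. Do the same for $v$. Then the truth values of $u'\lhd v'$ and $v'\lhd u'$ are constant. If both are false, then at least one of $u,v$ is isolated, and $\sqsubset$ is constant by the choice of $J$.
\item $\nu(u)=n$ is finite and $v=(j,\infty)$. If $u=(i,n)$, take $\{u\}$ and a basic neighborhood of $v$ in which all heights exceed the next element of $M_i$ after $n$. Then $\lhd$ holds in neither direction, and $\sqsubset$ is decided by $i$ and $j$. If $u=n$, take $U(n,0,\{j\})$ and a basic neighborhood of $v$ in which all heights exceed $n$. Then $v'\lhd u'$ never holds, so $u'\sqsubset v'$.
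\item $u=(i,\infty)$, $v=(j,\infty)$, and $i\prec j$. By (i), there are $P\in p_i$ and $Q\in p_j$, contained in $M_i$ and $M_j$, such that $\ell_j(P)\cap Q=\es$. On the corresponding neighborhoods $v'\lhd u'$ never holds, so $u'\sqsubset v'$.
\end{itemize}
Thus $\Phi$ is continuous.

For $n\in N_0$ and $m\in N_1$ we have $\Phi(n,m)=1$ if $n<m$, and $\Phi(n,m)=0$ if $n>m$. Let $s\in\be Y_0$ and $t\in\be Y_1$ be accumulation points of $N_0$ and $N_1$. A separately continuous extension would equal $1$ on $N_0\times\{t\}$ and $0$ on $\{s\}\times N_1$. So it would take both values at $(s,t)$, which is impossible.
\end{proof}

\end{document}
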